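\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[A structure theorem for integrally closed modules]{Adjoint ideals and a structure theorem for integrally closed modules over two-dimensional regular local rings}
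\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integrally closed modules over a two-dimensional regular local ring with infinite residue field. Up to free summands, they are the first syzygies of the quotients $J/I$, where $I$ is an integrally closed $\m$-primary ideal and $J$ is any ideal containing the adjoint of $I$. We also determine when two such ideals $J$ give the same module. We then characterise, in every rank, the ideals of maximal minors of indecomposable integrally closed modules, and find the least colength and Buchsbaum-Rim multiplicity of an integrally closed module with given rank and ideal of minors. For an algebraically closed residue field, we show that finitely many modules belong to $I$ exactly when a general element of $I$ defines a curve of finite Cohen-Macaulay type.
\end{abstract}
\maketitle

The subject of this paper is the classification of integrally closed modules over a two-dimensional regular local ring $(R,\m,k)$. In rank one, the answer is contained in the following theorem (see \cite{ZrsSml1960}, Appendix 5).

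\begin{theorem}{\bf (Zariski)}\label{thm:zariski}
(1) A product of integrally closed ideals of $R$ is integrally closed.\\
(2) Every integrally closed $\m$-primary ideal is uniquely a product of simple integrally closed ideals, and these correspond bijectively to the quadratic transforms of $R$.
\end{theorem}

Rees defined the integral closure of a module in \cite{Res1987}, and Kodiyalam began the extension of Zariski's theory to modules in \cite{Kdy1995}, where the analogue of (1) is proved. Much of the theory has since been carried over. Katz and Kodiyalam proved that the Rees algebras are Cohen-Macaulay \cite{KtzKdy1997}, Kodiyalam and Mohan found a Hoskin-Deligne formula \cite{KdyMhn2015}, and Katz, Kodiyalam and Verma proved a joint-reduction-number-zero theorem and a formula for the colength of a product \cite{KtzKdyVrm2025}. These results give properties of integrally closed modules. There has been no counterpart of (2) that says what the modules are.

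Work on this problem has centred on the ideal $I(M)$ of maximal minors of $M\subseteq M^{**}$. Kodiyalam constructed indecomposable integrally closed modules for which $I(M)$ is simple, and asked whether it must always be so. Hayasaka gave counterexamples using monomial ideals, first in rank two \cite{Hys2020} and then in all ranks \cite{Hys2022}. Hayasaka and Kodiyalam characterised the ideals $I(M)$ of indecomposable integrally closed modules in rank two \cite{HysKdy2023} and in rank three \cite{HysKdy2024}, for algebraically closed $k$. As far as we know, the problem has remained open in higher rank.

Our main result describes all integrally closed modules in terms of ideals. Let $I$ be an integrally closed $\m$-primary ideal and let $\adj(I)$ be its adjoint in the sense of Lipman \cite{Lpm1994}. Given any ideal $J$ with $\adj(I)\subseteq J\subseteq R$, choose minimal generators $g_1,\ldots,g_r$ of $J$ and set
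\[
M(I,J)=\{(a_1,\ldots,a_r)\in R^r : a_1g_1+\cdots+a_rg_r\in I\}.
\]
Call $f\in I$ {\it general} if $f$ and $I$ have the same value under the order valuation of each base point of $I$. Let $\sim$ be the equivalence relation on the ideals containing $\adj(I)$ that is generated by declaring $J\sim J'$ whenever $J/(f)\cong J'/(f)$ for some general $f\in I$.

\begin{theorem}\label{thm:main}
Suppose that $k$ is infinite. The non-zero integrally closed $R$-modules without free summands are, up to isomorphism, exactly the modules $M(I,J)$. The ideal of maximal minors of $M(I,J)$ is $I$. Further, $M(I,J)\cong M(I',J')$ if and only if $I=I'$ and $J\sim J'$.
\end{theorem}

The ideal $I$ is described by Zariski's theorem, and $\adj(I)$ is obtained from it by lowering the multiplicity of each base point by one. The new datum in higher rank is thus an arbitrary ideal of the Artinian ring $R/\adj(I)$. It need not be integrally closed.

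We go on to settle three problems about the modules belonging to a given $I$. First, for every $r\geq 2$, there is an indecomposable one of rank $r$ exactly when either $\ord(I)>r$, or $\ord(I)=r$ and the image of $I$ in $\m^r/\m^{r+1}$ is spanned by a power of an irreducible form. Second, the least colength of one of rank $r$ is
\[
\sum_T \,[T:R]\sum_{j\geq 0}\max\{o_T(I)-jr,\,0\},
\]
where $o_T(I)$ is the multiplicity of $I$ at the base point $T$. For $r=1$ this is the Hoskin-Deligne formula. Third, for $R={\mathbb C}[[x,y]]$, there are only finitely many without free summands exactly when a general element of $I$ defines a smooth curve or a singularity of type $A$, $D$ or $E$. We also show that the classification as a whole is wild, so that discrete invariants of the kind in Theorem \ref{thm:zariski}(2) cannot suffice.

The method is to regard a module as a vector bundle on a blowup of $\Spec R$, and to write the bundle as an extension of its determinant by a trivial bundle. This device is due to Artin and Verdier \cite{ArtVrd1985}. Wunram \cite{Wnr1988} and Van den Bergh \cite{Vnd2004} used it to classify the globally generated bundles $\EE$ with $H^1(\EE^*)=0$, which in our terms is the case $J=\adj(I)$. What we add is the identification of all the extensions that occur with the ideals containing the adjoint.\footnote{The condition $J\supseteq\adj(I)$ plays the role of the Cayley-Bacharach condition in Serre's construction of vector bundles. The passage from a module to an ideal is close to the use of generic Bourbaki ideals in \cite{SmsLrcVsc2003} and \cite{HngLrc2014}. The relation $\sim$ is a form of Hartshorne's linear equivalence of generalised divisors \cite{Hrt1994}. The choice $J=\m^{r-1}$ in \S5 is closely related to the matrices used in \cite{Hys2020} and \cite{Hys2022}.}

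The paper is arranged as follows. Throughout, $(R,\m,k)$ is a two-dimensional regular local ring with infinite residue field, $\lambda$ denotes length and $\nu$ denotes the minimal number of generators. In \S1 we collect the results that we quote and translate between modules and bundles. In \S2 we prove the structure theorem and in \S3 the isomorphism criterion, which together give Theorem \ref{thm:main}. In \S4 we combine the structure theorem with the product formula of \cite{KtzKdyVrm2025} to obtain the sharp bounds on colengths and multiplicities. The indecomposable modules are treated in \S5. The final \S6 contains the finiteness and wildness theorems.

\section{Integrally closed modules and vector bundles}

In this section we fix notation and recall what we need. A finitely generated torsion-free module $M$ has finite colength in the free module $F=M^{**}$, and the notation $M\subseteq F$ will always refer to this embedding. The ideal $I(M)$ is the $0$th Fitting ideal of $F/M$. The integral closure of $M$ is $\ov{M}=\bigcap_V MV\subseteq F$, where $V$ runs over the discrete valuation rings between $R$ and its field of fractions.

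Two surjections from a finitely generated free $R$-module onto the same module differ by an automorphism of the free module. Hence $M$ is determined up to isomorphism by its rank and by $F/M$. It has no free summand exactly when $M\subseteq\m F$, and in that case it is indecomposable exactly when $F/M$ is.

Quadratic transforms $T$ of $R$ may be iterated, and include $R$ itself. We write $V_T$ for the order valuation ring of $T$ and $[T:R]$ for the degree of the residue field extension. For an ideal $I$ of finite colength, $I^T$ is its transform in $T$ and $o_T(I)$ is the order of $I^T$. The finitely many $T$ with $o_T(I)>0$ are the base points of $I$.

A {\it model} is a scheme $X$ obtained from $\Spec R$ by a non-empty finite sequence of blowups at closed points. The local rings of these points are quadratic transforms $T$, which we call the centres of $X$. The $V_T$ are the local rings of the exceptional curves. Let $E_T^*$ be the total transform on $X$ of the curve created by blowing up $T$, and let $K=\sum_T E_T^*$ be the canonical divisor. The sheaf $I\OO_X$ is invertible exactly when every base point of $I$ is a centre, and then $I\OO_X=\OO_X(-\sum_T o_T(I)E_T^*)$. In that case we say that $X$ is a model for $I$.

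We will use the following known results. In them, $I$ and $\fa$ are integrally closed ideals of finite colength, and $M\subseteq F$ is an integrally closed module of rank $r$.

\begin{enumerate}
\item[(A)] (\cite{Lpm1969}) On a model, $H^0(\OO_X)=R$, $H^1(\OO_X)=0$, and $H^2$ of every coherent sheaf vanishes. In particular $H^1$ is right exact, and vanishes on globally generated sheaves.

\item[(B)] (\cite{Lpm1994}, \S\S1--3) If $X$ is a model for $I$, then $\adj(I)=H^0(I\OO_X(K))$ and $H^1(I\OO_X(K))=0$. The ideal $\adj(I)$ is integrally closed, and $o_T(\adj(I))=\max\{o_T(I)-1,0\}$ for all $T$.

\item[(C)] (\cite{JhnVrm1992}) The colength of $I$ and the mixed multiplicity of $\fa$ and $I$ are
\[
\lambda(R/I)=\sum_T\binom{o_T(I)+1}{2}[T:R],\qquad e(\fa|I)=\sum_T o_T(\fa)o_T(I)[T:R].
\]

\item[(D)] (\cite{KdyMhn2015}) With $F_T=(MT)^{**}$,
\[
\lambda(F/M)=\sum_T\lambda_T\left(\frac{F_T}{MV_T\cap F_T}\right)[T:R].
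\]
The Buchsbaum-Rim multiplicity satisfies
\[
e(I(M))-br(M)=\lambda(R/I(M))-\lambda(F/M).
\]

\item[(E)] (\cite{Kdy1995} and \S5 of \cite{KtzKdyVrm2025}) The module $\fa M$ is integrally closed, and
\[
\lambda(F/\fa M)=\lambda(F/M)+r\lambda(R/\fa)+e(\fa|I(M)).
\]
\end{enumerate}

The next two lemmas are standard. We write $M\OO_X$ for the subsheaf of $F\otimes\OO_X$ generated by $M$.

\begin{lemma}\label{lem:dictionary}
Let $M\subseteq F$ and let $X$ be a model for $I(M)$. Then $M\OO_X$ is locally free with determinant $I(M)\OO_X$, and
\[
\ov{M}=H^0(M\OO_X)=F\cap\bigcap_T MV_T,
\]
where $T$ runs over the centres of $X$. Conversely, if $\EE$ is a globally generated vector bundle on a model $X$, then $M=H^0(\EE)$ is integrally closed and $M\OO_X=\EE$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $M$. At a point of $X$, choose $r$ elements of $M$ whose determinant generates $I(M)\OO_X$. By Cramer's rule they form a local basis of $M\OO_X$. A rational section of this bundle is regular if it is regular along each prime divisor of $X$. The prime divisors are the exceptional curves and the height one primes of $R$, and $M$ agrees with $F$ at the latter. Hence $H^0(M\OO_X)=F\cap\bigcap_T MV_T\supseteq\ov{M}$. Every $V$ dominates a point of $X$, so $H^0(M\OO_X)\subseteq\ov{M}$.

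For the converse, $M$ is finitely generated and torsion-free, and global generation says that $M\OO_X=\EE$. Then $I(M)\OO_X$ is invertible and the first part applies.
\end{proof}

\begin{lemma}\label{lem:general}
Let $\EE$ be a non-zero vector bundle on a model $X$, generated by sections $m_1,\ldots,m_N$. There is a non-empty Zariski open set $U\subseteq k^N$ such that if $(\ov{a}_1,\ldots,\ov{a}_N)\in U$, then $\sum a_im_i$ does not vanish identically on any exceptional curve, and vanishes nowhere on $X$ if $\EE$ has rank at least two.
\end{lemma}

\begin{proof}
Let $E$ be the reduced closed fibre of $X$, a curve over $k$, and let $s$ be the rank of $\EE$. The pairs $(P,\ov{a})$ such that $\sum a_im_i$ vanishes at $P$ form a closed subset of $E\times{\mathbb A}^N_k$ of dimension $N+1-s$. Its general fibre over ${\mathbb A}^N_k$ is finite, and is empty if $s\geq 2$. Since $X$ is proper over $R$, a closed subset of $X$ that misses $E$ is empty.
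\end{proof}

\begin{definition}
With notation as in Lemma \ref{lem:dictionary}, a sequence $v_1,\ldots,v_s$ in $M$ is said to be basic if it is linearly independent in every fibre of $M\OO_X$.
\end{definition}

Applying Lemma \ref{lem:general} to successive quotient bundles shows that a module of rank $r$ contains a basic sequence of length $r-1$.

\section{The structure theorem}

In this section we prove the first two assertions of Theorem \ref{thm:main}. The main step is to decide which extensions of $I$ by $R$ come from extensions of line bundles.

By local duality, if $J$ has finite colength then $\Ext^1_R(J,R)=\Ext^2_R(R/J,R)$ is the Matlis dual of $R/J$. So if $I\subseteq J$ also has finite colength, restriction identifies $\Ext^1_R(J,R)$ with the submodule of $\Ext^1_R(I,R)$ annihilated by $J$. This submodule has length $\lambda(R/J)$, and it is the only submodule whose annihilator is $J$. We make this identification from now on.

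Let $I$ be integrally closed and $\m$-primary, let $X$ be a model for $I$, and set $\LL=I\OO_X$. Since $H^1(\OO_X)=0$, taking global sections of an extension gives an $R$-linear map
\[
\Gamma:\Ext^1_X(\LL,\OO_X)\lra\Ext^1_R(I,R).
\]
For the same reason, every extension of $\LL$ by a trivial bundle is globally generated.

\begin{proposition}\label{prop:ext}
The map $\Gamma$ is injective, and its image is $\Ext^1_R(\adj(I),R)$.
\end{proposition}

\begin{proof}
Let $\EE$ be an extension of $\LL$ by $\OO_X$ whose sequence of global sections splits. Then $\EE=H^0(\EE)\OO_X=(R\oplus I)\OO_X=\OO_X\oplus\LL$, so the extension splits. Thus $\Gamma$ is injective.

It now suffices to see that $\Ext^1_X(\LL,\OO_X)$ has annihilator $\adj(I)$. Write $\LL=\OO_X(-Z)$, with $Z$ effective and exceptional. By (A),
\[
\Ext^1_X(\LL,\OO_X)=H^1(\OO_X(Z))=H^1(\OO_Z(Z)).
\]
The scheme $Z$ is a projective curve over $R/I$ with dualising sheaf $\OO_Z(K+Z)$, so the Matlis dual of this module is $H^0(\OO_Z(K))$. By (B) and the exact sequence
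\[
0\lra I\OO_X(K)\lra\OO_X(K)\lra\OO_Z(K)\lra 0,
\]
we have $H^0(\OO_Z(K))=R/\adj(I)$.
\end{proof}

For a sequence $v=(v_1,\ldots,v_{r-1})$ in $F=R^r$, define $\delta_v:F\to R$ by $\delta_v(w)=\det(v_1,\ldots,v_{r-1},w)$, and set $J_v=\delta_v(F)$. If $v$ is a basic sequence in $M$, we have an exact sequence
\begin{equation}\label{eq:ext}
0\lra\OO_X^{r-1}\overset{v}{\lra}M\OO_X\overset{\delta_v}{\lra}I(M)\OO_X\lra 0.
\end{equation}

\begin{theorem}\label{thm:structure}
(1) Let $M\subsetneq F$ be integrally closed of rank $r$, let $I=I(M)$, and let $v$ be a basic sequence of length $r-1$ in $M$. Then $I$ is integrally closed, $v$ is a basis of the kernel of $\delta_v$, and
\[
M=\delta_v^{-1}(I),\qquad F/M\cong J_v/I,\qquad \adj(I)\subseteq J_v.
\]
The $r-1$ components of the class of \eqref{eq:ext} generate $\Gamma^{-1}(\Ext^1_R(J_v,R))$.\\
(2) Let $I$ be integrally closed and $\m$-primary, let $J\supseteq\adj(I)$ be an ideal, and let $\delta:F\to J$ be a surjection with $F$ free of rank $r$. Then $M=\delta^{-1}(I)$ is integrally closed and $I(M)=I$. Any basis $v$ of the kernel of $\delta$ is a basic sequence in $M$, and $\delta$ is a unit multiple of $\delta_v$.
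\end{theorem}

\begin{proof}
(1) Let $G$ be the free module with basis $v$. By Lemma \ref{lem:dictionary} and (A), the global sections of \eqref{eq:ext} form an exact sequence
\[
0\lra G\lra M\overset{\delta_v}{\lra}\ov{I}\lra 0.
\]
Since $\delta_v(M)\subseteq I$, we get $I=\ov{I}$, as was first shown in \cite{Kdy1995}. The kernel of $\delta_v$ on $F$ is torsion-free and contains the free module $G$ with finite colength, so it equals $G$. Hence $M=\delta_v^{-1}(I)$ and $F/M\cong J_v/I$.

The sequence above is therefore the pullback to $I$ of $0\to G\to F\to J_v\to 0$. The components of the class of the latter generate $\Ext^1_R(J_v,R)$, because $\Ext^1_R(F,R)=0$. This proves the last assertion, and shows that $\Ext^1_R(J_v,R)$ lies in the image of $\Gamma$. By Proposition \ref{prop:ext}, its annihilator $J_v$ contains $\adj(I)$.

(2) The kernel $G$ of $\delta$ is free of rank $r-1$. The components of the class of $0\to G\to M\to I\to 0$ lie in $\Ext^1_R(J,R)\subseteq\Ext^1_R(\adj(I),R)$. By Proposition~\ref{prop:ext}, there is an extension $\EE$ of $\LL$ by $\OO_X^{r-1}$ with $M\cong H^0(\EE)$. By Lemma \ref{lem:dictionary}, $M$ is integrally closed and $I(M)\OO_X\cong\LL$. Linearly equivalent exceptional divisors are equal, since a rational function that is a unit at every height one prime is a unit of $R$. So $I(M)\OO_X=I\OO_X$. Both ideals are integrally closed, and hence $I(M)=I$.

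The linear forms $\delta$ and $\delta_v$ both vanish on $G$, so they are proportional over the field of fractions. Away from $\m$, the module $G$ is locally a direct summand of $F$, so both forms are surjective there. Their ratio is therefore a unit of $R$. Finally, $\delta_v(M)=I$ generates the determinant of $M\OO_X$ at every point, so $v$ is basic.
\end{proof}

\begin{corollary}\label{cor:list}
The non-zero integrally closed modules without free summands are, up to isomorphism, exactly the modules $M=M(I,J)$. For these, $I(M)=I$, $F/M\cong J/I$, the rank is $\nu(J)$, and $br(M)=e(I)-\lambda(R/J)$.
\end{corollary}

\begin{proof}
The ideal $\m\adj(I)$ is integrally closed by Theorem \ref{thm:zariski}, and $o_T(\m\adj(I))\leq o_T(I)$ for all $T$ by (B). Taking sections on a model gives $I\subseteq\m\adj(I)\subseteq\m J$. So for a surjection $\delta:F\to J$, we have $\delta^{-1}(I)\subseteq\m F$ exactly when $\delta$ is a minimal free cover. Now apply Theorem \ref{thm:structure} and (D).
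\end{proof}

At one extreme, $M(I,R)=I$. At the other, Zariski's factorisation turns into a direct sum decomposition. The next corollary is an algebraic form of the classification in \cite{Wnr1988} and \cite{Vnd2004}.

\begin{corollary}
Set $P(I)=M(I,\adj(I))$. Then $P(II')\cong P(I)\oplus P(I')$, and $P(I)$ is indecomposable exactly when $I$ is simple.
\end{corollary}

\begin{proof}
Dualising \eqref{eq:ext} shows that $H^1((M\OO_X)^*)$ is the quotient of $\Ext^1_X(\LL,\OO_X)$ by the components of the extension class. So it vanishes exactly when $J_v=\adj(I(M))$. This vanishing passes to the direct sum $P(I)\oplus P(I')$, which has ideal of minors $II'$ and no free summand. The first assertion follows. If $I$ is simple and $P(I)=M_1\oplus M_2$, then $I=I(M_1)I(M_2)$. So one of the $M_i$ is free, and hence zero.
\end{proof}

\section{Isomorphisms of integrally closed modules}

Throughout this section $I$ is integrally closed and $\m$-primary, and $X$ is the model whose centres are the base points of $I$. Thus $f\in I$ is general exactly when $fV_T=IV_T$ for every centre $T$. Equivalently, $f$ does not vanish identically on any exceptional curve as a section of $I\OO_X$.

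We follow the point of view of \cite{KtzKdyVrm2025}, in which an $r$-generated submodule $B$ of a module of rank $r$ takes the place of a single element of an ideal. The point is that $M$ can be recovered from $B$ as soon as $\det(B)$ is general.

\begin{theorem}\label{thm:iso}
For ideals $J$ and $J'$ containing $\adj(I)$, the following are equivalent.
\begin{enumerate}
\item $M(I,J)\cong M(I,J')$.
\item $J/I\cong J'/I$.
\item $J\sim J'$.
\end{enumerate}
When these hold, $J$ and $J'$ are joined by a chain of at most $2(\nu(J)-1)$ of the relations that generate $\sim$.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Corollary \ref{cor:list}.

(3) $\Rightarrow$ (2): We may assume that $J/(f)\cong J'/(f)$ with $f$ general. Choose surjections $\delta:F\to J$ and $\delta':F\to J'$ from one free module. Set $M=\delta^{-1}(I)$ and $B=\delta^{-1}(fR)$, and define $M'$ and $B'$ similarly. A basis of the kernel of $\delta$ together with a preimage of $f$ is a basis of $B$. By Theorem \ref{thm:structure}(2), $\det(B)$ is a unit multiple of $f$. For each centre $T$, the free $V_T$-modules $BV_T\subseteq MV_T$ then have the same determinant, and so are equal. By Lemma \ref{lem:dictionary},
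\[
M=F\cap\bigcap_T BV_T,\qquad\text{and likewise}\qquad M'=F\cap\bigcap_T B'V_T.
\]
Since $F/B\cong F/B'$, some automorphism of $F$ carries $B$ to $B'$. It carries $M$ to $M'$, and so $J/I\cong J'/I$.

(1) $\Rightarrow$ (3): Identify both modules with $M\subseteq F$, of rank $r$. By Theorem \ref{thm:structure}(2), $J=J_v$ and $J'=J_{v'}$ for basic sequences $v$ and $v'$ in $M$. We will choose $w_1,\ldots,w_{r-1}\in M$ in turn so that the sequences
\[
v(i)=(w_1,\ldots,w_i,v_{i+1},\ldots,v_{r-1}),\qquad v'(i)=(w_1,\ldots,w_i,v'_{i+1},\ldots,v'_{r-1})
\]
are basic. Suppose that $v(i-1)$ and $v'(i-1)$ are basic. The quotient of $M\OO_X$ by $v(i-1)$ is $I\OO_X$, and its quotient by $v(i-1)$ with $v_i$ omitted is a bundle of rank two. By Lemma \ref{lem:general}, we can choose $w_i$ whose image in the first quotient is a general element $f$, whose image in the second vanishes nowhere, and which has the same two properties for $v'(i-1)$. Then $v(i)$ and $v'(i)$ are basic.

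Let $B$ be generated by $w_1,\ldots,w_i,v_i,\ldots,v_{r-1}$, so that $\det(B)=\pm f$. Since $B$ contains both $v(i-1)$ and $v(i)$, Theorem \ref{thm:structure}(1) gives
\[
J_{v(i-1)}/(f)\cong F/B\cong J_{v(i)}/(f),
\]
and shows that both ideals contain $\adj(I)$. So $J_{v(i-1)}\sim J_{v(i)}$, and similarly for $v'$. As $v(r-1)=v'(r-1)$, we obtain a chain of length $2(r-1)$ from $J$ to $J'$.
\end{proof}

Since $I(M)$ depends only on the isomorphism class of $M$, Corollary \ref{cor:list} and Theorem \ref{thm:iso} together prove Theorem \ref{thm:main}.

\medskip
\noindent
{\bf Example.} Let $I=\m^3$, so that $\adj(I)=\m^2$. The ideals containing $\m^2$ are $R$, $\m$, $\m^2$, and the ideals $(x)+\m^2$ with $x\in\m\setminus\m^2$. The corresponding quotients $J/I$ are
\[
R/\m^3,\qquad \m/\m^3,\qquad k^3,\qquad R/\m^2\oplus k.
\]
So there are exactly four integrally closed modules without free summands whose ideal of minors is $\m^3$. They are $\m^3$, an indecomposable module of rank two, $\m\oplus\m\oplus\m$, and $\m^2\oplus\m$.\qed

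\section{Colengths and Buchsbaum-Rim multiplicities}

In this section we find the extreme values of the colength and the multiplicity when the rank $r$ and the ideal $I$ are fixed. Write $n\geq 0$ as a sum of integers $n_1,\ldots,n_r$ that differ from one another by at most one, and set
\[
\beta_r(n)=\sum_{i=1}^r\binom{n_i+1}{2}=\sum_{j\geq 0}\max\{n-jr,0\}.
\]
The first expression shows that, for $a\geq 0$,
\begin{equation}\label{eq:beta}
\beta_r(n+ra)=\beta_r(n)+r\binom{a+1}{2}+an.
\end{equation}

\begin{theorem}\label{thm:length}
Let $I$ be integrally closed and $\m$-primary, and let $r\geq 1$. Every integrally closed module $M\subseteq F$ of rank $r$ with $I(M)=I$ satisfies
\[
\sum_T\beta_r(o_T(I))[T:R]\ \leq\ \lambda(F/M)\ \leq\ \lambda(R/I),
\]
and both bounds are attained.
\end{theorem}

The work lies in attaining the lower bound. It is easy to build a bundle with the right numerical invariants, but that bundle need not be globally generated. We will deform it to one that is, and use Theorem \ref{thm:structure} to control the colength during the deformation.

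\begin{proof}
The upper bound follows from $F/M\cong J/I$, and is attained by $R^{r-1}\oplus I$.

Step I: We prove the lower bound. The ideal of minors of $MT\subseteq F_T$ is $I^T$. So by (D), it suffices to prove the following statement and apply it to each $T$. If $V=V_R$ and $N=FV/MV$ has length $n$ over $V$, then the image of $F$ in $N$ has length at least $\beta_r(n)$ over $R$.

Let $\m=(x,y)$. The quotient $\m^jN/\m^{j+1}N$ is a vector space over the residue field $k(y/x)$ of $V$, of dimension $d_j\leq r$, say. It has a basis consisting of $d_j$ of the elements $x^je_i$, where $e_1,\ldots,e_r$ is a basis of $F$. For these $i$, the elements $x^{j-l}y^le_i$ with $0\leq l\leq j$ are linearly independent over $k$. Since $\sum_jd_j=n$, the image of $F$ has length at least
\[
\sum_{j\geq 0}(j+1)d_j=\sum_{j\geq 0}\ \sum_{l\geq j}d_l\ \geq\ \sum_{j\geq 0}\max\{n-jr,0\}.
\]

Step II: Let $X$ be a model for $I$. We construct a bundle $\EE_0\subseteq\OO_X^r$ of rank $r$ and determinant $I\OO_X$ such that
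\begin{equation}\label{eq:balanced}
\lambda\left(R^r/H^0(\fa\EE_0)\right)\ \leq\ \sum_T\beta_r\big(o_T(I)+r\,o_T(\fa)\big)[T:R]
\end{equation}
for every $\m$-primary ideal $\fa$ for which $X$ is a model.

Begin with the trivial bundle on $\Spec R$ and follow the blowups that produce $X$. Let $\FF$ be the bundle constructed so far, and let $\sigma$ be the next blowup, with centre $T$ and exceptional curve $E$. Choose a basis $e_1,\ldots,e_r$ of $\FF$ near $T$, and write $o_T(I)=n_1+\cdots+n_r$ as above. Let $\FF'\subseteq\sigma^*\FF$ be equal to $\bigoplus_i\OO(-n_iE)e_i$ near $E$ and to $\sigma^*\FF$ away from $E$. The stalk of $\sigma_*\FF'$ at $T$ is $\bigoplus_i\m_T^{n_i}e_i$, so
\[
\lambda\left(H^0(\FF)/H^0(\FF')\right)\leq\lambda_R(\FF/\sigma_*\FF')=\beta_r(o_T(I))[T:R].
\]
Let $\EE_0$ be the last bundle obtained. The bundle $\fa\EE_0$ results from the same procedure with each $n_i$ replaced by $n_i+o_T(\fa)$, and \eqref{eq:balanced} follows.

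Step III: We join $\EE_0$ to the globally generated bundle $\EE_1=\OO_X^{r-1}\oplus I\OO_X$. As $X$ is the blowup of an $\m$-primary ideal, there is an integrally closed $\fa$ as in Step II such that $\fa\EE_0$ is globally generated. Set $I'=\fa^rI$ and $H=\Ext^1_X(I'\OO_X,\OO_X)$. By \eqref{eq:ext}, the bundles $\fa\EE_0$ and $\fa\EE_1$ are extensions of $I'\OO_X$ by $\OO_X^{r-1}$. Let $\xi_0,\xi_1\in H^{r-1}$ be their classes.

For an indeterminate $t$, the class $\xi_t=(1-t)\xi_0+t\xi_1$ defines a bundle $\GG$ on $X\times_R\Spec R[t]$. Let $\EE$ be its twist by $(\fa\OO_X)^{-1}$. For $c\in R$, let $\GG_c$ and $\EE_c$ be their restrictions to $t=c$. For $c=0,1$ this agrees with the earlier notation. We make two claims, each for all $c$ whose residue lies outside a finite subset of $k$.

{\it The bundle $\EE_c$ is globally generated.} The $R[t]$-module $H^1(\EE)$ is finitely generated. Since $H^1(\EE_1)=0$, multiplication by $t-1$ on it is surjective, so it vanishes at $P=(\m,t-1)$. Hence $H^0(\EE)_P\to H^0(\EE_1)$ is onto, and $\EE$ is globally generated along the fibre over $P$. By properness, the same holds over an open neighbourhood of $P$. This neighbourhood contains all but finitely many points of $\Spec k[t]$, which proves the claim.

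{\it The colength of $H^0(\GG_c)$ in its double dual is at most that of $H^0(\GG_0)$.} Let $C$ be the quotient of $H[t]$ by the components of $\xi_t$. By Theorem \ref{thm:structure}(1), for every $c\in R$ the colength of $H^0(\GG_c)$ is
\[
\lambda(R/I')-\lambda(H)+\lambda(C/(t-c)C).
\]
The module $C$ has a finite filtration by finitely generated $k[t]$-modules. So
\[
\lambda(C/(t-c)C)-\lambda(0:_C(t-c))
\]
is the sum of their ranks, and is independent of $c$. The second term vanishes for all but finitely many residues of $c$. For the remaining $c$, the first term therefore takes its least value, which proves the claim.

Step IV: Choose $c$ satisfying both claims and set $M=H^0(\EE_c)$. This is an integrally closed module of rank $r$ with $I(M)\OO_X\cong I\OO_X$. So $I(M)=I$, as in the proof of Theorem \ref{thm:structure}(2). By (E) and Lemma \ref{lem:dictionary}, $\fa M=H^0(\GG_c)$. Now (E), the second claim and \eqref{eq:balanced} give
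\[
\lambda(F/M)+r\lambda(R/\fa)+e(\fa|I)\ \leq\ \sum_T\beta_r\big(o_T(I)+r\,o_T(\fa)\big)[T:R].
\]
By (C) and \eqref{eq:beta}, this says that $\lambda(F/M)\leq\sum_T\beta_r(o_T(I))[T:R]$. Equality holds by Step I.
\end{proof}

\begin{corollary}
Among integrally closed modules of rank $r$ with $I(M)=I$, the greatest value of $br(M)$ is $e(I)$ and the least is
\[
\sum_T\left\{\binom{o_T(I)}{2}+\beta_r(o_T(I))\right\}[T:R].
\]
\end{corollary}

\begin{proof}
By (C) and (D), $br(M)=\lambda(F/M)+\sum_T\binom{o_T(I)}{2}[T:R]$.
\end{proof}

\section{Indecomposable modules of arbitrary rank}

The main result of this section extends the theorems of Hayasaka and Kodiyalam to all ranks and all infinite residue fields.

\begin{theorem}\label{thm:indec}
Let $r\geq 2$. An ideal $I$ is the ideal of maximal minors of an indecomposable integrally closed module of rank $r$ if and only if $I$ is integrally closed and $\m$-primary and one of the following holds.
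\begin{enumerate}
\item $\ord(I)>r$.
\item $\ord(I)=r$, and the image of $I$ in $\m^r/\m^{r+1}$ is spanned by a power of an irreducible form.
\end{enumerate}
\end{theorem}

For instance, $\m^{r+1}$ and $(x,y^2)^r$ occur in rank $r$, while $\m^r$ does not. Case (1) will follow at once from the structure theorem. For case (2) we need a construction on the blowup $W\subseteq{\mathbb P}^1_R$ of $\m$.

Let $E={\mathbb P}^1_k$ be the exceptional curve of $W$, and identify $\OO_W(1)$ with $\m\OO_W$. We have $H^1(\OO_W(n))=0$ for $n\geq -1$, because the same is true on ${\mathbb P}^1_R$. If $\FF$ is coherent and $H^1(\FF)=0$, then $\FF(1)$ is globally generated, by Castelnuovo-Mumford regularity.

Let $\QQ$ be a globally generated coherent sheaf on $W$ with support in $E$, and let $F\to H^0(\QQ)$ be a minimal free cover. Define
\[
\KK=\ker(F\otimes\OO_W\to\QQ),\qquad M_\QQ=H^0(\m\KK)\subseteq\m F.
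\]
A power of $\m$ annihilates $\QQ$, so $M_\QQ$ has finite colength in $F$.

\begin{lemma}\label{lem:MQ}
With notation as above, $M_\QQ\OO_W=\m\KK$, and the following hold.
\begin{enumerate}
\item $M_\QQ\cong M_{\QQ'}$ if and only if $\QQ\cong\QQ'$.
\item $M_\QQ$ is indecomposable if and only if $\QQ$ is.
\item If the stalk of $\KK$ at each closed point $T$ of $W$ is an integrally closed $T$-module, then $M_\QQ$ is integrally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M_\QQ$. Since $F\to H^0(\QQ)$ is onto, $H^1(\KK)=0$. So $\m\KK\cong\KK(1)$ is globally generated, that is, $M\OO_W=\m\KK$. It follows that
\[
\QQ(1)\cong\m M^{**}\OO_W/M\OO_W.
\]
This formula and the uniqueness of minimal free covers give (1). The formula also shows that a non-trivial decomposition of $M$ induces a decomposition of $\QQ$, and neither summand is zero because the cover is minimal. Conversely, the construction commutes with direct sums. This proves (2). For (3), an element of $\ov{M}$ lies in $\ov{MT}=MT$ for each closed point $T$, and so lies in $H^0(M\OO_W)=M$.
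\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indec}]
If $M$ is indecomposable and integrally closed of rank $r\geq 2$, then $M\subseteq\m F$. So $I(M)$ is integrally closed and $\m$-primary, of order at least $r$. Let $I$ be any ideal with these properties.

Step I: Suppose that $\ord(I)>r$. Then $\adj(I)\subseteq\m^{r-1}$ by (B), and $M(I,\m^{r-1})$ has rank $r$. We need to see that $N=\m^{r-1}/I$ is indecomposable. We have $N/\m^2N=\m^{r-1}/\m^{r+1}$. So a non-trivial decomposition of $N$ would split the space of binary forms of degree $r-1$ as $U_1\oplus U_2$, with $U_i\neq 0$, and the space of forms of degree $r$ as
\[
(xU_1+yU_1)\oplus(xU_2+yU_2).
\]
Comparing degrees in $x$ shows that $xU_i\neq yU_i$, so $\dim(xU_i+yU_i)\geq\dim U_i+1$. Adding these gives $r+1\geq r+2$, a contradiction.

Step II: From now on let $\ord(I)=r$. Write $I\OO_W=\m^r{\mathcal I}$, so that ${\mathcal I}$ has stalk $I^T$ at a closed point $T$ of $W$. The ideal ${\mathcal I}\OO_E$ defines the divisor of the greatest common factor of the forms in the image of $I$ in $\m^r/\m^{r+1}$. Hence (2) holds exactly when some closed point $T$ of $W$ satisfies
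\begin{equation}\label{eq:content}
\lambda_R\left(T/(I^T+\m T)\right)=r.
\end{equation}
In that case $T$ is the only base point of $I$ on $W$.

Suppose that \eqref{eq:content} holds, and let $\QQ$ be the skyscraper sheaf $T/I^T$. It is indecomposable, and $\nu_R(H^0(\QQ))=r$. The stalk of $\KK$ at $T$ is isomorphic to $T^{r-1}\oplus I^T$, which is integrally closed because transforms of integrally closed ideals are. The other stalks are free. By Lemma \ref{lem:MQ}, $M_\QQ$ is indecomposable and integrally closed of rank $r$, and $I(M_\QQ)\OO_W=\m^r{\mathcal I}=I\OO_W$. Both ideals are integrally closed, so $I(M_\QQ)=I$.

Step III: Conversely, let $M\subseteq\m F$ be indecomposable and integrally closed of rank $r$ with $I(M)=I$. Write $M\OO_W=\m\KK$ with $\KK\subseteq F\otimes\OO_W$, and set $\QQ=(F\otimes\OO_W)/\KK$. The $0$th Fitting ideal of $\QQ$ is ${\mathcal I}$, so $\QQ$ has finite support. The sheaf $\KK$ is a quotient of a sum of copies of $\OO_W(-1)$. Hence $H^1(\KK)=0$ and $F\to H^0(\QQ)$ is onto.

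Write $F=F_1\oplus F_0$, where $F_1\to H^0(\QQ)$ is a minimal free cover and $F_0$ maps to zero. Since $M\subseteq H^0(M\OO_W)\subseteq\ov{M}$, we have
\[
M=H^0(\m\KK)=M_\QQ\oplus\m F_0.
\]
As $M$ is indecomposable of rank at least two, $F_0=0$ and $\QQ$ is indecomposable. So $\QQ$ is supported at a single point $T$, and $r=\lambda_R(\QQ/\m\QQ)$. Over the discrete valuation ring $T/\m T$, the length of a torsion module is the colength of its $0$th Fitting ideal. Applying this to $\QQ/\m\QQ$ gives \eqref{eq:content}.
\end{proof}

\section{Finite and wild representation type}

In this section we decide when an ideal carries only finitely many modules. We will use the following theorem of Drozd-Roiter, Green-Reiner, Wiegand and \c{C}imen (see \cite{LscWgn2012}, Chapter 4). Let $A$ be a reduced one-dimensional Noetherian local ring with maximal ideal ${\mathfrak n}$ whose normalisation $\ov{A}$ is a finite $A$-module. Then $A$ has finite Cohen-Macaulay type, that is, finitely many indecomposable maximal Cohen-Macaulay modules, if and only if
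\begin{equation}\label{eq:DR}
\nu_A(\ov{A})\leq 3\qquad\text{and}\qquad\nu_A({\mathfrak n}\ov{A}/{\mathfrak n})\leq 1.
\end{equation}
For $A={\mathbb C}[[x,y]]/(f)$, this happens exactly when $A$ is regular or is a singularity of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$ \cite{GrlKnr1985}. The use below of ideals $J$ with $I\subseteq J^2$ is borrowed from \cite{BchGrlSch1987}.

\begin{theorem}\label{thm:finite}
Suppose that $k$ is algebraically closed, and let $I$ be integrally closed and $\m$-primary. The following are equivalent.
\begin{enumerate}
\item Up to isomorphism, there are finitely many integrally closed modules $M$ without free summands with $I(M)=I$.
\item There are finitely many such modules of rank two.
\item $I\not\subseteq\m^4$, and $I\not\subseteq(x,y^2)^3$ for every pair of generators $x,y$ of $\m$.
\item $R/(f)$ has finite Cohen-Macaulay type for some general $f\in I$.
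\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

(2) $\Rightarrow$ (3): Let $c\in R$. If $I\subseteq\m^4$, then $\adj(I)\subseteq\m^3$ by (B), and we set $J_c=(x+cy,y^2)$. If $I\subseteq(x,y^2)^3$, then $\adj(I)\subseteq(x,y^2)^2$ by (B), and we set $J_c=(x+cy^2,y^3)$. In either case $\adj(I)\subseteq J_c$ and $I\subseteq J_c^2$. So $M(I,J_c)\subseteq R^2$ is generated by the Koszul relation on the two generators of $J_c$ together with elements of $J_cR^2$. The ideal generated by the coordinates of its elements is therefore $J_c$. This ideal is an invariant of the module, and distinct residues of $c$ give distinct ideals. Thus (2) fails.

(3) $\Rightarrow$ (4): Let $X$ be as in \S3 and set $\LL=I\OO_X$. Each exceptional curve $D$ is a projective line over $k$, so $R\to H^0(\OO_D)$ is onto and $H^1(\OO_X(-D))=0$. As $\LL$ is globally generated, $H^1(\LL(-D))=0$ by (A). Hence $I\to H^0(\LL|_D)$ is onto. We can therefore choose $f\in I$ which, as a section of $\LL$, has only simple zeros on each $D$.

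Such an $f$ is general, and its zero scheme $C\subseteq X$ is regular. The curve $C$ is finite over $A=R/(f)$ and is isomorphic to $\Spec A$ away from $\m$. So $A$ is reduced and $C=\Spec\ov{A}$. Set $n=\ord(I)=\ord(f)$. Then $\nu_A(\ov{A})=e(A)=n\leq 3$. Also $\nu_A(\m\ov{A}/\m A)=n-\rho$, where $\rho\geq 1$ is the rank of the map $\m/\m^2\to\m\ov{A}/\m^2\ov{A}$.

Suppose that \eqref{eq:DR} fails. Then $n=3$ and $\rho=1$, so $\m$ has generators $x,y$ with $\m\ov{A}=y\ov{A}$ and $x\in y^2\ov{A}$. Every closed point of $C$ then maps to the point $T=R[x/y]_{(y,x/y)}$ of $W$, and $\m_T\ov{A}=y\ov{A}$. So $T/(f/y^3)$ has multiplicity $\lambda(\ov{A}/y\ov{A})=3$. Since $C$ is regular, $T$ is a centre of $X$, and hence $IV_T=fV_T=y^6V_T$. The valuation of $V_T$ is the monomial valuation giving $x$ and $y$ the values $2$ and $1$. Thus $I\subseteq(x,y^2)^3$, contrary to (3).

(4) $\Rightarrow$ (1): For $J\supseteq\adj(I)$, the module $J/(f)$ is a maximal Cohen-Macaulay module over $R/(f)$ of multiplicity $\ord(f)$. It is thus a direct sum of at most $\ord(f)$ indecomposable ones, so these modules fall into finitely many isomorphism classes. Now apply Theorem \ref{thm:main}.
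\end{proof}

We end by showing that the full classification is wild, even when $I(M)$ is a power of $\m$. Here $k$ is again any infinite field. Recall that a representation of the three-arrow Kronecker quiver is a triple of linear maps $U\to U'$ between finite-dimensional $k$-vector spaces. Classifying these includes classifying pairs of square matrices up to simultaneous conjugation.

\begin{theorem}
To each representation $\phi$ of the three-arrow Kronecker quiver one can attach an integrally closed module $M_\phi\subseteq F$ such that $\m^3F\subseteq M_\phi$ and $I(M_\phi)$ is a power of $\m$. Moreover, $M_\phi\cong M_\psi$ if and only if $\phi\cong\psi$, and $M_\phi$ is indecomposable if and only if $\phi$ is.
\end{theorem}

\begin{proof}
The resolution $0\to\OO_W(1)\to\OO_W\to\OO_E\to 0$ shows that
\[
\Ext^1_W(\OO_E,\OO_E(3))=H^0(\OO_E(2))\cong k^3.
\]
So a triple $\phi$ of maps $U\to U'$ is the class of an extension
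\[
0\lra U'\otimes_k\OO_E(3)\lra\QQ_\phi\lra U\otimes_k\OO_E\lra 0.
\]
Since $\Hom(\OO_E(3),\OO_E)=0$, a morphism $\QQ_\phi\to\QQ_\psi$ induces maps of the two end terms. A pair of such maps arises in this way exactly when it is compatible with the extension classes, that is, when it is a morphism $\phi\to\psi$. Hence $\QQ_\phi\cong\QQ_\psi$ exactly when $\phi\cong\psi$. The endomorphism ring of $\QQ_\phi$ maps onto that of $\phi$ with kernel of square zero, so $\QQ_\phi$ is indecomposable exactly when $\phi$ is.

The sheaf $\QQ_\phi$ is globally generated because $H^1(\OO_E(3))=0$. Set $M_\phi=M_{\QQ_\phi}$. As $\QQ_\phi$ has no non-zero subsheaf of finite length, the corresponding sheaf $\KK$ is locally free by the Auslander-Buchsbaum formula. By Lemma \ref{lem:MQ}, $M_\phi$ is integrally closed and the last two assertions hold. The integrally closed ideal $I(M_\phi)$ becomes invertible on $W$, so it is a power of $\m$. Finally, $\m^2\QQ_\phi=0$ gives $\m^3F\subseteq M_\phi$.
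\end{proof}

\end{document}
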